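\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EGZ}{\mathrm{EGZ}}
\newcommand{\ptS}{S^{\bullet}}

\begin{document}

\title{Counting tournament score sequences by breaking ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Claesson, Dukes, Frankl\'in and Stef\'ansson factored the generating
  function for tournament score sequences with a distinguished index,
  and so proved a recursion conjectured by Hanna. We give a simple proof
  of their theorem in its full two-variable form. One linear formula
  encodes both the score sequences and the multisets that occur in the
  theorem as words, and on words the factorization is the rearrangement
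  $abv\mapsto(ba,v)$. The proof starts from the definition of a
  tournament and quotes no other result. In particular, it needs neither
  Landau's theorem nor a cycle lemma.
\end{abstract}

\section{Introduction}\label{sec-intro}

In 1953 Landau~\cite{Landau} determined the possible outcomes of a
\emph{tournament}, a competition in which every two of $n$ players meet
once and no game is drawn. A player's \emph{score} is the number of games
that player wins, and the scores listed from smallest to largest form the
\emph{score sequence}. With four players, for instance, the score
sequences are $(0,1,2,3)$, $(0,2,2,2)$, $(1,1,1,3)$ and $(1,1,2,2)$.
Writing $S_n$ for the set of score sequences of length $n$, we have
\[
  \bigl(|S_n|\bigr)_{n\geq 0}=(1,1,1,2,4,9,22,59,167,490,\dots).
\]
The first of these numbers were found by MacMahon~\cite{MacMahon} in
1920, and Narayana and Bent~\cite{NB} extended the list in 1964 with a
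recursion in several variables. A recursion in $n$ alone was conjectured
by Hanna in 2013 (see A000571 in~\cite{OEIS}). Claesson, Dukes,
Frankl\'in and Stef\'ansson~\cite{CDFS} derived it in 2022 from a finer
identity, which we now describe in their notation.

Put $[a,b]=\{a,a+1,\dots,b\}$. A \emph{pointed score sequence} is a pair
$(s,i)$ with $s\in S_n$ and $i\in[0,n-1]$. Let $\ptS_n$ be the set of
these pairs, and let $|s^{-1}(i)|$ be the number of entries of $s$ equal
to $i$. Further, let $\EGZ_n$ consist of the $n$-element multisets over
$\ZZ_n$ with sum $\binom n2$ modulo $n$, and let $|M|_j$ be the
multiplicity of $j$ in a multiset $M$. We identify $\ZZ_n$ with
$[0,n-1]$. Adding $r$ to the $r$th smallest element, for each $r$, turns
the members of $\EGZ_n$ into the $n$-subsets of $[1,2n-1]$ with sum
divisible by $n$; the name refers to the work of Erd\H{o}s, Ginzburg and
Ziv~\cite{EGZ} on such subsets. Define
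\[
  \ptS_n(t)=\sum_{(s,i)\in\ptS_n}t^{|s^{-1}(i)|},\qquad
  \EGZ_n(t)=\sum_{M\in\EGZ_n}t^{|M|_0},
\]
and
\begin{gather*}
  \ptS(x,t)=\sum_{n\geq1}\ptS_n(t)x^n,\qquad
  \EGZ(x,t)=\sum_{n\geq1}\EGZ_n(t)x^n,\\
  S(x)=\sum_{n\geq0}|S_n|x^n.
\end{gather*}
The main theorem of~\cite{CDFS} is that $\ptS(x,t)=\EGZ(x,t)S(x)$.
Hanna's recursion is the case $t=1$.

The proof in~\cite{CDFS} starts from Landau's theorem, splits score
sequences into strong summands, and determines which translates modulo
$n$ of a score sequence are again score sequences. Its longest step shows
that each member of $\EGZ_n$ has a translate that is a score sequence,
and ends with an appeal to Raney's cycle lemma~\cite{Raney}. The shortest
earlier proof we know of is due to Bassan, Donderwinkel and
Kolesnik~\cite{BDK} and treats the case $t=1$. It combines a lemma on
renewal sequences, the lattice paths of Erd\H{o}s and Moser, a
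restatement of Landau's theorem in terms of signed areas, and Raney's
lemma, following an idea of Kleitman recorded in~\cite{Moser}.

Both proofs have to search among the shifts of an object for those that
satisfy Landau's inequalities. We avoid this search by recording a score
sequence differently. Reverse games between tied players until no ties
remain, and let $h_j$ count the reversals made at score $j$. The number
of players who originally had score $j$ is then
$1+2h_j-h_{j-1}-h_{j+1}$. Read around a cycle, the same formula produces
exactly the multisets in $\EGZ_n$. What is left of the theorem is to cut
a word between two zeros and rotate one of the pieces.

\section{The theorem and its bijection}\label{sec-thm}

\begin{theorem}[Claesson, Dukes, Frankl\'in and
  Stef\'ansson~\cite{CDFS}]\label{main}
  With the notation above,
  \[
    \ptS(x,t)=\EGZ(x,t)S(x).
  \]
\end{theorem}

For a word $h=h_0h_1\cdots h_{n-1}$ of integers, with indices always read
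modulo its length $|h|=n$, put
\[
  m_j(h)=1+2h_j-h_{j-1}-h_{j+1}.
\]
Call $h$ a \emph{profile} if its smallest letter is $0$ and
$m_j(h)\geq0$ for all $j$. In that case, let $M(h)$ be the multiset in
which each $j\in[0,n-1]$ has multiplicity $m_j(h)$. A profile is
\emph{grounded} if it begins and ends with $0$. The empty word also
counts as a grounded profile; it stands for the empty score sequence.
The profiles of length $3$ are as follows.
\[
  \begin{array}{c|cccc}
    h    & 000       & 010       & 100       & 001\\ \hline
    M(h) & \{0,1,2\} & \{1,1,1\} & \{0,0,0\} & \{2,2,2\}
  \end{array}
\]
The second row is $\EGZ_3$, and the two grounded profiles give $S_3$.
Lemmas~\ref{egz} and~\ref{scores} say that this happens for every $n$, so
it is enough to define our bijection on profiles.

A \emph{cut} of a profile $h$ of length $n$ is an index $k\in[1,n]$ with
$h_{k-1}=h_k=0$. Since $h_n=h_0$, a nonempty profile is grounded exactly
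when $n$ is a cut. Given a grounded profile $h$ and $i\in[0,n-1]$, let
$k$ be the first cut greater than $i$, and define
\[
  \Phi(h,i)=(ba,v),\qquad\text{where } h=abv,\quad |a|=i,\quad |ab|=k.
\]

As an example, the score sequence $(0,2,2,3,3,5,7,7,7)$ has the profile
$h=001100010$. For $i=3$ we find $k=5$, so that $a=001$, $b=10$ and
$v=0010$. Thus $\Phi(h,3)=(10001,\,0010)$, and these two words encode the
multiset $\{0,0,2,4,4\}$ and the score sequence $(0,2,2,2)$.

\section{Proof of the theorem}\label{sec-proof}

We need two lemmas, one for each kind of object. In both, $n\geq1$.

\begin{lemma}\label{egz}
  The map $h\mapsto M(h)$ is a bijection from the profiles of length $n$
  onto $\EGZ_n$.
\end{lemma}

\begin{proof}
  The numbers $m_j(h)$ add up to $n$. So take any multiset $M$ of $n$
  elements of $[0,n-1]$, and let us solve the equations $m_j(h)=|M|_j$.
  In terms of the differences $d_j=h_{j+1}-h_j$ they read
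  $d_j-d_{j-1}=1-|M|_j$ for $j\in\ZZ_n$. As the right-hand sides have sum
  zero, the integer solutions are
  \[
    d_j=c+\sum_{r=0}^{j}\bigl(1-|M|_r\bigr)\quad(0\leq j<n),
    \qquad c\in\ZZ.
  \]
  Integers $d_0,\dots,d_{n-1}$ are the cyclic differences of a word if
  and only if their sum is zero, and exactly one such word then has
  smallest letter $0$. Now
  \[
    \sum_{j=0}^{n-1}d_j
    =nc+\sum_{r=0}^{n-1}(n-r)\bigl(1-|M|_r\bigr)
    =nc+\sum_{r=0}^{n-1}r\,|M|_r-\binom n2.
  \]
  This vanishes for exactly one integer $c$ if $M\in\EGZ_n$, and for none
  otherwise.
\end{proof}

\begin{lemma}\label{scores}
  The multisets of scores of tournaments with $n$ players are exactly
  the multisets $M(h)$ with $h$ a grounded profile of length $n$.
\end{lemma}

\begin{proof}
  Take a tournament whose multiset of scores is $M$. As long as two
  players have the same score $j$, reverse the game between them. Their
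  scores become $j-1$ and $j+1$, so $0<j<n-1$. Each reversal increases
  the sum of the squared scores, so the process stops, and then each of
  $0,1,\dots,n-1$ is the score of one player. Let $h_j$ be the number of
  reversals made at score $j$. Then $h_0=h_{n-1}=0$, and counting the
  players who end with score $j$ gives $|M|_j-2h_j+h_{j-1}+h_{j+1}=1$.
  Hence $h$ is a grounded profile and $M=M(h)$.

  For the converse we use induction on the sum of the letters of a
  grounded profile $h$. The word $0\cdots0$ gives the scores
  $0,1,\dots,n-1$ of the transitive tournament. For any other $h$, let
  $h_j$ be the leftmost largest letter. Then $0<j<n-1$ and
  $h_{j-1}<h_j\geq h_{j+1}$, so $m_j(h)\geq2$. Lowering $h_j$ by one
  therefore gives a grounded profile $h'$, and $M(h')$ is $M(h)$ with two
  copies of $j$ replaced by $j-1$ and $j+1$. By induction some tournament
  has scores $M(h')$. Choose players $p$ and $q$ in it with scores $j+1$
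  and $j-1$. Since $p$ beats at least $j$ players other than $q$, one of
  these, say $w$, beats $q$. Reversing the two games $p\to w\to q$ gives
  a tournament with scores $M(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We begin with two observations.
  \begin{enumerate}
  \item[(A)] Every nonempty profile $g$ has a cut. Indeed, if $g_j=0$,
    then $m_j(g)\geq0$ says that $g_{j-1}+g_{j+1}\leq1$, so a neighbour
    of $g_j$ is also $0$.
  \item[(B)] Suppose that each of the words $u$ and $v$ is empty or
    begins and ends with $0$. Concatenating them does not change the
    values of the cyclic neighbours of any letter, so it changes none of
    the numbers $m_j$. In particular, $uv$ is a grounded profile if and
    only if both $u$ and $v$ are.
  \end{enumerate}
  Consider the triples of words $(a,b,v)$ of total length $n$ such that
  $ab$ and $v$ are grounded profiles, and $b$ is nonempty and has no two
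  consecutive zeros. For such a triple, $abv$ is a grounded profile whose
  first cut after $|a|$ is $|ab|$, and the rotation $ba$ of $ab$ is a
  profile whose first cut is $|b|$. So the triple can be recovered from
  either of the pairs
  \[
    (abv,\,|a|)\qquad\text{and}\qquad(ba,\,v).
  \]
  Every pair $(h,i)$, with $h$ a grounded profile of length $n$ and
  $i\in[0,n-1]$, occurs on the left: end $b$ at the first cut after $i$
  and use~(B). Every pair $(g,v)$ of total length $n$, with $g$ a
  nonempty profile and $v$ a grounded profile, occurs on the right: end
  $b$ at the first cut of $g$, which exists by~(A).

  Thus $\Phi$ is a bijection between these two sets of pairs, and by the
  lemmas it is a bijection
  \[
    \ptS_n\to\bigcup_{k=1}^{n}\EGZ_k\times S_{n-k}.
  \]
  With $i=|a|$ we have $m_i(abv)=m_i(ab)=m_0(ba)$, by~(B). In other
  words, the multiplicity of $i$ in the score sequence becomes the
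  multiplicity of $0$ in the multiset. Hence
  $\ptS_n(t)=\sum_{k=1}^n\EGZ_k(t)\,|S_{n-k}|$ for all $n\geq1$, which is
  the theorem.
\end{proof}

The next two consequences are from~\cite{CDFS}. Let $C(x)$ be the
generating function for the Catalan numbers $C_n=\binom{2n}{n}/(n+1)$.

\begin{corollary}
  The pointed score sequences $(s,i)$ in which $i$ occurs as a score have
  generating function $xC(x)S(x)$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{main} it suffices to show that $C_{n-1}$ members of
  $\EGZ_n$ contain $0$. Deleting one $0$, we must count the multisets of
  size $n-1$ over $\ZZ_n$ with a prescribed sum. Adding $1$ to every
  element lowers the sum by $1$ modulo $n$, so all $n$ sums are equally
  frequent, and the count is $\binom{2n-2}{n-1}/n=C_{n-1}$.
\end{proof}

\begin{corollary}
  The generating function for score sequences is
  \[
    S(x)=\exp\Biggl(\,\sum_{n\geq1}|\EGZ_n|\frac{x^n}{n}\Biggr).
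  \]
\end{corollary}

\begin{proof}
  At $t=1$ the theorem reads $xS'(x)=\EGZ(x,1)S(x)$. Divide by $xS(x)$
  and integrate.
\end{proof}

To close this section we record what the proof owes to earlier work.
Once decoded, $\Phi$ is the bijection of~\cite{CDFS}, and the example in
Section~\ref{sec-thm} is theirs: by~(B), concatenating profiles is their
direct sum, and the cuts mark the ends of their strong summands. In
Lemma~\ref{egz}, the choice of $c$ plays the part of the vertical
translation in~\cite{BDK}, and making the smallest letter $0$ does the
work of Raney's lemma, whose usual proof also looks at a minimum.

Breaking a tie is a move of the chip-firing game~\cite{BLS}, which Jeffs
and Seager~\cite{JS} studied on cycles. Lemma~\ref{egz} is the standard
description of linear equivalence of divisors on a cycle graph; see
Brauner, Glebe and Perkinson~\cite{BGP}. Lemma~\ref{scores} is a form of
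Landau's theorem, and its reversals are those of the majorization proofs
of that theorem~\cite{Aigner,GR}. Our contribution is the observation
that these two descriptions are given by one formula, which makes the
bijection a rearrangement of letters.

\section{The number of score sequences}\label{sec-number}

Since $|\ptS_n|=n|S_n|$, putting $t=1$ in Theorem~\ref{main} gives
Hanna's recursion.

\begin{corollary}[\cite{CDFS}]\label{hanna}
  For $n\geq1$,
  \[
    n|S_n|=\sum_{k=1}^{n}|\EGZ_k|\,|S_{n-k}|.
  \]
\end{corollary}

The coefficients are known explicitly. With $\varphi$ denoting Euler's
function, a formula conjectured by Jovovi\'c and proved by
Alekseyev~\cite{Alekseyev} states that
\[
  |\EGZ_k|=\frac1{2k}\sum_{d\mid k}(-1)^{k-d}\varphi(k/d)\binom{2d}{d}.
\]
As noted in~\cite{CDFS}, the numbers $|S_0|,\dots,|S_n|$ can therefore be
computed with $O(n^2)$ arithmetic operations.

Profiles also give a refinement of the recursion. A tournament with
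scores $s_0,\dots,s_{n-1}$ has $\binom n3-\sum_p\binom{s_p}{2}$ cyclic
triples, because a triple that is not cyclic has exactly one player who
beats the other two. Breaking a tie lowers this number by one, and the
transitive tournament has no cyclic triple. So the number of cyclic
triples is the sum of the letters of the profile. Let $A_n(z)$ count the
score sequences of length $n$ by cyclic triples, and let $P_k(z)$ count
all profiles of length $k$ by the sum of their letters. Since $\Phi$ only
rearranges letters,
\[
  nA_n(z)=\sum_{k=1}^{n}P_k(z)A_{n-k}(z).
\]
For instance, $P_1=P_2=1$, $P_3=1+3z$ and $P_4=1+4z+4z^2$ give
$A_4=1+2z+z^2$, in agreement with the four score sequences listed in
Section~\ref{sec-intro}.

\end{document}
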